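\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\La{\Lambda}\def\Om{\Omega}\def\la{\lambda}\def\ka{\kappa}
\def\ta{\theta}\def\cd{\circledast}\def\hh{\mathsf h}
\DeclareMathOperator{\ch}{charge}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tab}{tab}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Vertex operators and charge in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lascoux--Sch\"utzenberger theorem in superspace: in every fermionic degree, the Kostka--Foulkes polynomials enumerate super-tableaux according to a charge statistic. This solves a problem of Jones and Lapointe. It also proves the two Hall--Littlewood positivity conjectures of Blondeau-Fournier, Desrosiers, Lapointe and Mathieu, and gives their $q,t$-Kostka coefficients explicitly at $q=0$ and at $t=0$. The proof rests on a deformation of the super Bernstein operators. We find the algebra of these operators, and show that the bilinear equation proposed for them as a super-KP hierarchy reduces to ordinary KP.
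\end{abstract}
\maketitle

\section{Introduction}

The Kostka--Foulkes polynomials $K_{\nu\mu}(t)$ expand the Schur functions in the Hall--Littlewood basis. They are also the values at $q=0$ of Macdonald's coefficients $K_{\nu\mu}(q,t)$ \cite{Mac}. Lascoux and Sch\"utzenberger \cite{LS} showed that $K_{\nu\mu}(t)$ is the sum of $t^{\ch(T)}$ over the semistandard tableaux $T$ of shape $\nu$ and weight $\mu$.

In superspace each variable $z_i$ has an anticommuting partner $\eta_i$. The Macdonald superpolynomials $P_\La(q,t)$ of \cite{BDLM1,BDLM2} have two Hall--Littlewood limits and two Schur limits,
\[
P_\La=P_\La(0,t),\qquad \bar P_\La=P_\La(\infty,1/t),\qquad
s_\La=P_\La|_{t=0},\qquad \bar s_\La=\bar P_\La|_{t=0}.
\]
It was conjectured in \cite{BDLM1} that $s_\Om$ expands in the $P_\La$, and $\bar s_\Om$ in the $\bar P_\La$, with coefficients in $\mathbb N[t]$. It was also conjectured that the superspace coefficients $K_{\Om\La}(q,t)$ lie in $\mathbb N[q,t]$. Jones and Lapointe \cite{JL} proved the Pieri rules for $s_\La$. They named a charge statistic for $K_{\Om\La}(0,t)$ as the ultimate goal of the resulting tableau theory.

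We find this statistic. A super-tableau $\mathsf T$ has an underlying semistandard tableau $\mathsf T^\cd$, and we prove that
\[
K_{\Om\La}(0,t)=\sum_{\mathsf T}t^{\ch(\mathsf T^\cd)},
\]
where $\mathsf T$ has shape $\Om$ and weight $\La$ (Theorem~\ref{main}). The same polynomials give $K_{\Om\La}(q,0)$ and both Hall--Littlewood expansions (Theorem~\ref{conseq}). We do not treat $K_{\Om\La}(q,t)$ away from the two axes.

\medskip

To our knowledge such formulas were available only in fermionic degree zero, and in large fermionic degree, where $P_\La(q,t)$ factors into two ordinary Macdonald polynomials \cite{BLM}. The closest other results concern nonsymmetric polynomials. Assaf and Gonz\'alez \cite{AG} gave a positive key expansion of the nonsymmetric Macdonald polynomials at $t=0$. Lapointe and Pena \cite{LP} proved the $m$-symmetric positivity conjecture at $t=1$.

Our starting point is the construction of $s_\La$ by super Bernstein operators, due to Alarie-V\'ezina, Blondeau-Fournier, Lapointe and Mathieu \cite{ABLM}. We deform their operators in the way that Jing \cite{Jing} deformed Bernstein's. The deformed operators are linked by two odd derivations, and this gives two recursions for $K_{\Om\La}(0,t)$. One removes a fermionic row and the other turns circles into boxes. We check the first on tableaux by rotating words and using Demazure crystals, a method taken from \cite{SW,BMP}. The second involves an operator $R$, akin to the lowering operator of Carlsson and Mellit \cite{CM}. The main new observation is that $R$ commutes with each individual step of the Pieri rule.

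The motivation of \cite{ABLM} was a super-KP hierarchy. That paper asks for the algebra of its operators and for the content of a proposed Hirota equation. Theorems~\ref{algebra} and~\ref{hirota} answer these questions, the second one negatively.

\medskip

Section~\ref{S2} reviews charge and key polynomials. Section~\ref{S3} introduces super-tableaux and states the main results. The vertex operators are studied in Section~\ref{S4}, and the charge formula is proved in Section~\ref{S5}. The other expansions are derived in Section~\ref{S6}, and Section~\ref{S7} concerns the KP hierarchy. Three appendices contain the longer computations.

\section{Charge and key polynomials}\label{S2}

\subsection{Charge}
We write $\tab(w)$ for the Schensted tableau of a word $w$. A tableau is identified with its row word, read from the bottom row to the top one. In a word, match the letters $i+1$ with later letters $i$ as parentheses. The unmatched ones form a subword $i^a(i+1)^b$, which $\sigma_i$ replaces by $i^b(i+1)^a$. The $\sigma_i$ generate an action of the symmetric group. They preserve descents, and they commute with $\tab$ and with cyclic rotation \cite{Lot}.

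Charge depends only on $\tab(w)$, is invariant under the $\sigma_i$, and vanishes on the empty word. If $u,v$ avoid the letter $1$ and no letter occurs more than $n$ times in $uv$, then
\begin{equation}\label{rot}
\ch(u\,1^n\,v)=|v|+\ch\bigl((vu)^-\bigr),
\end{equation}
where the minus sign lowers each letter by one. For words of partition weight see \cite{Lot,SW}. The general case follows by applying the $\sigma_i$ with $i\ge2$.

\subsection{Key polynomials}
Let $s_i$ exchange $z_i$ and $z_{i+1}$, and put $\pi_if=(z_if-z_{i+1}s_if)/(z_i-z_{i+1})$. For $\gamma\in\mathbb N^N$, the key polynomial $\mathcal K_\gamma$ is $z^\gamma$ if $\gamma$ is weakly decreasing, and $\mathcal K_{s_i\gamma}=\pi_i\mathcal K_\gamma$ if $\gamma_i>\gamma_{i+1}$. The polynomials $\hat{\mathcal K}_\gamma$ are defined in the same way from $\hat\pi_i=\pi_i-1$. The $\mathcal K_\gamma$ are linearly independent and $z^\gamma$ occurs in $\mathcal K_\gamma$. If $\gamma_i\le\gamma_{i+1}$, then $\mathcal K_\gamma$ is fixed by $s_i$ and by $\pi_i$.

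Let $\ka$ be a partition with $m$ parts, let $\la$ be a sequence of $k$ positive integers, and let $N\ge m+k$. Denote by $u_\ka$ the tableau of shape and weight $\ka$. Let $\mathrm{Tab}(\ka,\la)$ be the set of semistandard tableaux of weight $(\ka,\la)$ whose letters $\le m$ form $u_\ka$.

Let $\mathcal M(\ka,\la)$ be the set of $(m+k)\times N$ matrices $A$ over $\mathbb N$ with row sums $(\ka,\la)$ such that $A_{jj}=\ka_j$ for $j\le m$. Put
\[
w(A)=w^{(N)}\cdots w^{(1)},\qquad w^{(i)}=1^{A_{1i}}2^{A_{2i}}\cdots,\qquad z^A=\prod_i z_i^{|w^{(i)}|}.
\]
Then $\tab w(A)\in\mathrm{Tab}(\ka,\la)$. For $T$ in this set, let $F_T$ be the sum of $z^A$ over the $A\in\mathcal M(\ka,\la)$ with $\tab w(A)=T$.

\begin{lemma}\label{dem}
If $F_T\ne0$, then $F_T=\mathcal K_\gamma$ for a rearrangement $\gamma$ of the shape of $T$. Moreover $\gamma_1,\dots,\gamma_m\ge1$ and $\gamma_{m+1}\le\dots\le\gamma_N$.
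\end{lemma}

\begin{proof}
View row $j$ of a matrix as the word $r_j=1^{A_{j1}}2^{A_{j2}}\cdots$. The matrices with given row sums then form a tensor product of one-row $\mathfrak{gl}_N$-crystals. By the symmetry of the Burge correspondence \cite[Appendix A.4]{Ful}, $\tab w(A)$ is the recording tableau for the column insertion of $r_1,r_2,\dots$. The fibres of $A\mapsto\tab w(A)$ are therefore the connected components, and the fibre over $T$ has the shape of $T$ as its highest weight.

In Kashiwara's convention, $\mathcal M(\ka,\la)$ is the subset $u_\ka\otimes B$, where $B$ is the crystal of the last $k$ rows. By a theorem of Joseph \cite{Jos} and of Lakshmibai, Littelmann and Magyar \cite{LLM}, such a set is a disjoint union of Demazure crystals. It thus meets each component in at most one Demazure crystal, whose character is a key polynomial \cite{Kas}.

Since $z_1\cdots z_m$ divides $F_T$, we have $\gamma_1,\dots,\gamma_m\ge1$. Finally, $\sum_TF_T=z^\ka h_\la(z)$ is fixed by $\pi_i$ for $i>m$. It is then a combination of key polynomials with $\gamma_i\le\gamma_{i+1}$, so each $F_T$ is of this kind.
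\end{proof}

\section{Superpolynomials and super-tableaux}\label{S3}

\subsection{Superpartitions and bases}
A superpartition $\La=(\La^{\rm a};\La^{\rm s})$ of fermionic degree $m$ consists of $m$ distinct nonnegative integers $\La^{\rm a}$ and a partition $\La^{\rm s}$. Its diagram has one row of boxes for each part, with a circle at the end of each row of $\La^{\rm a}$. These rows are called fermionic and the others bosonic. The \emph{size} of a row is its number of boxes, plus $\frac12$ if it has a circle. Rows are arranged by decreasing size.

Deleting the circles gives a partition $\La^*$, turning them into boxes gives $\La^\cd$, and transposing the diagram gives $\La'$. We often write
\[
\La=[\ka|\la],\qquad \ka=\La^{\rm a}+(1^m),\qquad\la=\La^{\rm s},
\]
and $\ka^{(j)}$ denotes $\ka$ with its $j$-th part removed. Among superpartitions of the same degrees, $\Om\le\La$ means that $\Om^*\le\La^*$ and $\Om^\cd\le\La^\cd$ in dominance order. The lexicographic order $\preceq$ on sequences of row sizes is a total order refining $\le$.

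The ring $\mathcal A$ of symmetric superfunctions is freely generated by the even elements $p_r=\sum z_i^r$ and the odd elements $\ta_r=\sum\eta_iz_i^{r-1}$, $r\ge1$. Its monomial basis is denoted $m_\La$. Put
\[
\hh(w)=\sum_{r\ge0} h_rw^r,\qquad \Theta(w)=\sum_{r\ge0}\ta_{r+1}w^r,\qquad
\check h_\La=\ta_\ka h_\la=\ta_{\ka_1}\cdots\ta_{\ka_m}h_\la .
\]
Define automorphisms $\chi,\rho,\varphi$ of $\mathcal A$ by
\begin{align*}
\chi&:\ \hh(w)\mapsto\hh(w),&\Theta(w)&\mapsto\Theta(w)\hh(w),\\
\rho&:\ \hh(w)\mapsto1/\hh(-w),&\Theta(w)&\mapsto\Theta(-w)/\hh(-w),\\
\varphi&:\ \hh(w)\mapsto\hh(w)/\hh(tw),&\Theta(w)&\mapsto\Theta(w).
\end{align*}
Thus $\rho^2=1$ and $\varphi(p_r)=(1-t^r)p_r$. The homogeneous and elementary bases are $h_\La=\chi\check h_\La$ and $e_\La=\rho\check h_\La$. We use the scalar product for which the $\ta_\ka p_\la$ are orthogonal, with the same norms as the $p_\la$ in the Hall product. (We omit the customary sign $(-1)^{\binom m2}$.) Then $\langle h_\La,m_\Om\rangle=\delta_{\La\Om}$ \cite{DLM}.

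\subsection{Macdonald and Schur superpolynomials}
Let $\phi$ be the automorphism $\ta_r\mapsto q^{r-1}\ta_r$, $p_r\mapsto\frac{1-q^r}{1-t^r}p_r$. By \cite{BDLM2} there is a unique basis $P_\La(q,t)\in m_\La+\Span\{m_\Om:\Om<\La\}$ that is orthogonal for $\langle\phi f,g\rangle$. Following \cite{BDLM1}, define
\[
J_\La=\prod_s\bigl(1-q^{a(s)}t^{l(s)+1}\bigr)\,P_\La(q,t)=\sum_\Om K_{\Om\La}(q,t)\,\varphi(s_\Om).
\]
Here $s$ runs over the boxes that do not lie in both a row and a column with a circle. The arm $a(s)$ is measured in $\La^\cd$ and the leg $l(s)$ in $\La^*$. The product is $1$ at $t=0$. At $q=0$ it is
\[
b_\La=\prod_{r\ge1}(1-t)(1-t^2)\cdots(1-t^{n_r}),
\]
where $n_r$ is the multiplicity of $r$ in $\La^{\rm s}$.

We say that $\Gamma/\La$ is a \emph{horizontal $r$-strip} if $\Gamma^*/\La^*$ is a horizontal $r$-strip and the circles of $\Gamma$ arise from those of $\La$ as follows. Each circle either moves down by one cell or stays in its row. In the second case it must end in the first row or directly below a box of $\La^*$.

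We use three facts from \cite{JL}; see also \cite{BM,ABLM}. The first two are
\begin{equation}\label{pieri}
h_rs_\La=\sum_{\Gamma/\La\text{ a horizontal $r$-strip}}s_\Gamma,
\qquad\qquad \rho(s_\La)=(-1)^{\binom m2}s_{\La'}.
\end{equation}
The third is that, in $N$ variables, the coefficient of $\eta_1\cdots\eta_m$ in $s_\La$ is
\begin{equation}\label{JLkey}
(-1)^{\binom m2}\Alt_m\pi_\omega\,\hat{\mathcal K}_{(\La^{\rm a}_m,\dots,\La^{\rm a}_1,\La^{\rm s})}.
\end{equation}
Here $\Alt_m$ is the signed sum over the permutations of $z_1,\dots,z_m$, and $\pi_\omega$ is the product of the $\pi_i$ along a reduced word of the longest permutation of $m+1,\dots,N$.

\subsection{The charge formula}
A \emph{super-tableau} $\mathsf T$ of shape $\Om$ and weight $\La=[\ka|\la]$ is a chain
\[
[\ka|\emptyset]=\Gamma^0,\ \Gamma^1,\ \dots,\ \Gamma^k=\Om
\]
in which $\Gamma^i/\Gamma^{i-1}$ is a horizontal $\la_i$-strip. To obtain $\mathsf T^\cd$, start from $u_\ka$ and write the letter $m+i$ in the cells of $(\Gamma^i)^\cd/(\Gamma^{i-1})^\cd$. Lemma~\ref{link} will show that $\mathsf T^\cd$ is semistandard and determines $\mathsf T$. Put
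\[
K_{\Om\La}(t)=\sum_{\mathsf T}t^{\ch(\mathsf T^\cd)},
\]
summed over the super-tableaux of shape $\Om$ and weight $\La$.

\begin{theorem}\label{main}
For all superpartitions $\Om$ and $\La$, we have $K_{\Om\La}(0,t)=K_{\Om\La}(t)$.
\end{theorem}

\begin{example}
There are six super-tableaux of weight $(1,0;1,1)$. We separate the rows of a tableau by slashes.
\[
\begin{array}{c|cccccc}
\mathsf T^\cd&11/2/3/4&11/24/3&114/2/3&113/2/4&113/24&1134/2\\\hline
\Om&(1,0;1,1)&(1,0;2)&(2,0;1)&(2,0;1)&(2,1;)&(3,0;)\\
\ch&0&1&1&2&2&3
\end{array}
\]
The tableaux $11/23/4$ and $114/23$ do not occur, because the intermediate shape $(2,2)$ cannot carry two circles.
\end{example}

If $\La^\cd$ fits in the rectangle $(M^N)$, define its complement $\La^c$ by
\[
(\La^c)^*_i=M-\La^\cd_{N+1-i},\qquad(\La^c)^\cd_i=M-\La^*_{N+1-i}.
\]

\begin{theorem}\label{conseq}
We have
\begin{enumerate}
\item[(i)] $K_{\Om\La}(q,0)=K_{\Om'\La'}(q)$;
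\item[(ii)] $\bar s_\Om=\sum_\La K_{\Om\La}(t)\,\bar P_\La$;
\item[(iii)] $s_\Om=\sum_\La K_{\Om^c\La^c}(t)\,P_\La$, for any $M,N\ge|\Om^\cd|$.
\end{enumerate}
In particular, both Hall--Littlewood positivity conjectures of \cite{BDLM1} hold.
\end{theorem}

\section{Hall--Littlewood vertex operators in superspace}\label{S4}

\subsection{The operators}
Let $D(u)=\sum_kD_ku^k$ be the algebra homomorphism $p_r\mapsto p_r-(1-t^r)u^r$ that fixes the $\ta_r$. Consider the odd derivations
\[
Q=\sum_{r\ge1}h_{r-1}\partial_{\ta_r},\qquad R=\sum_{r\ge1}h_r\partial_{\ta_r},
\]
both of square zero. For $n\ge1$ define
\[
\psi_n=\sum_{k\ge0}\ta_{n+k}D_k,\qquad\beta_n=R\psi_n+\psi_nR .
\]

\begin{lemma}\label{two}
We have
\begin{equation}\label{beta}
\beta_n=\sum_{k\ge0}h_{n+k}D_k+\sum_{k\ge1}\ta_{n+k}(D_kR-RD_k)=Q\psi_{n+1}+t\psi_{n+1}Q .
\end{equation}
Moreover $R\beta_n=\beta_nR$ and $Q\beta_n=t\beta_nQ$.
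\end{lemma}

\begin{proof}
The first equality is the Leibniz rule. From $D(u)\hh(w)=\hh(w)(1-uw)/(1-tuw)$ we get $D(u)(h_r-tuh_{r-1})=h_r-uh_{r-1}$. Hence
\[
D(u)(R-tuQ)=(R-uQ)D(u),
\]
since both sides are derivations along $D(u)$ that agree on the generators. In modes this reads $D_kR-RD_k=tD_{k-1}Q-QD_{k-1}$, which gives the second equality. The last two relations follow from $Q^2=R^2=0$.
\end{proof}

At $t=0$ the operators $\psi_{n+1}$ and $\beta_n=Q\psi_{n+1}$ are the Bernstein operators $B^{(1)}_n$ and $B^{(0)}_n$ of \cite{ABLM}. In fermionic degree zero, $\beta_n$ is Jing's operator.

Assign the size $n$ to $\beta_n$ and $h_n$, and the size $n-\frac12$ to $\psi_n$ and $\ta_n$. For a superpartition $\La$ with $\ell$ rows put
\[
H_\La=X_1\cdots X_\ell\cdot1,
\]
where $X_i$ is the operator whose size is that of row $i$. For example, $H_{[\ka|\emptyset]}=\ta_\ka$.

\begin{lemma}\label{tri}
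We have
\begin{enumerate}
\item[(i)] $H_\La\in\check h_\La+\Span\{\check h_\Om:\Om\succ\La\}$;
\item[(ii)] $\varphi H_\La\in b_\La m_\La+\Span\{m_\Om:\Om\prec\La\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{beta}, each $X_i$ is multiplication by the generator of its size, plus terms divisible by a generator of larger size. So (i) follows by induction on $\ell$. Part (ii) is proved in Appendix~\ref{AppA}.
\end{proof}

\begin{theorem}\label{algebra}
For $a,b\ge1$,
\begin{align}
\psi_a\psi_b+\psi_b\psi_a&=0,\label{E1}\\
\beta_a\psi_b-\psi_b\beta_a+\beta_b\psi_a-\psi_a\beta_b&=0,\label{E2}\\
\beta_a\psi_{b+1}-t\psi_{b+1}\beta_a+\beta_b\psi_{a+1}-t\psi_{a+1}\beta_b&=0,\label{E3}\\
\beta_a\beta_{b+1}-t\beta_{b+1}\beta_a+\beta_b\beta_{a+1}-t\beta_{a+1}\beta_b&=0.\label{E4}
\end{align}
For every value of $t$, including $t=0$, these relations present the algebra generated by the $\psi_n$ and $\beta_n$ with $n\ge1$.
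\end{theorem}

\begin{proof}
The $D_k$ commute with each other and with the $\ta_r$, which gives \eqref{E1}. Moving $R$ through \eqref{E1} gives \eqref{E2}. Now take the indices $a+1,b+1$. By Lemma~\ref{two}, moving $Q$ through \eqref{E1} gives \eqref{E3}, and moving it through \eqref{E2} gives \eqref{E4}.

We have $\psi_a^2=0$. If $X$ has smaller size than $Y$, one of the relations rewrites $XY$ in terms of ordered products and of products whose two sizes are closer. By induction, $XY$ is a combination of ordered products of the same total size. This rewriting increases a word lexicographically, so it terminates, and the words $X_1\cdots X_\ell$ attached to superpartitions span the algebra defined by the relations. They act independently by Lemma~\ref{tri}(i).
\end{proof}

\subsection{Two recursions}

\begin{proposition}\label{rec}
The $H_\La$ form the unique family with $H_\emptyset=1$ and
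\begin{align}
H_{[\ka|\la]}&=\psi_{\ka_1}H_{[\ka^{(1)}|\la]}\qquad\text{if $m\ge1$ and $\ka_1\ge\la_1$},\label{recA}\\
R\,H_{[\ka|\la]}&=\sum_{j=1}^m(-1)^{j-1}H_{[\ka^{(j)}|\la\cup\ka_j]}.\label{recB}
\end{align}
\end{proposition}

\begin{proof}
Relation \eqref{E2} gives $\beta_n\psi_n=\psi_n\beta_n$, and hence \eqref{recA}. To get \eqref{recB}, move $R$ to the right and use $R\cdot1=0$.

Uniqueness follows by induction on the number of rows. Suppose that \eqref{recA} does not apply to $[\ka|\la]\neq\emptyset$. Apply \eqref{recB} to $[(\la_1,\ka)|\la_2,\la_3,\dots]$. The term $j=1$ is $H_{[\ka|\la]}$. All the other superpartitions in that equation have the same number of rows and are covered by \eqref{recA}.
\end{proof}

\begin{theorem}\label{HL}
The coefficients of $P_\La(q,t)$ are regular at $q=t=0$, and $b_\La P_\La=\varphi H_\La$. Thus $s_\La=H_\La|_{t=0}$ and
\[
H_\La=\sum_\Om K_{\Om\La}(0,t)\,s_\Om .
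\]
\end{theorem}

\begin{proof}
Put $g_\Om=q^{|\Om^{\rm a}|}\phi^{-1}h_\Om$. It is obtained from $\check h_\Om$ by the substitution
\begin{equation}\label{gsub}
\hh(w)\mapsto\mathsf g(w),\qquad\Theta(w)\mapsto\Theta(w)\mathsf g(qw),\qquad
\mathsf g(w)=\prod_{i\ge0}\frac{\hh(tq^iw)}{\hh(q^iw)}{}^{-1}=\prod_{i\ge0}\frac{\hh(q^iw)}{\hh(tq^iw)} .
\end{equation}
So $g_\Om$ is regular at $q=t=0$, and $g_\Om|_{q=0}=\varphi\check h_\Om$. Orthogonality gives $\langle\phi P_\La(q,t),m_\Om\rangle=0$ unless $\Om\ge\La$. Therefore
\begin{equation}\label{gexp}
P_\La(q,t)=\sum_{\Om\ge\La}c_\Om\,g_\Om .
\end{equation}
Regard the $c_\Om$ with $\Om\succeq\La$ as unknowns. They solve the square linear system saying that $m_\Gamma$ has coefficient $\delta_{\Gamma\La}$ in this sum, for all $\Gamma\succeq\La$. By Lemma~\ref{tri}, the determinant of the system at $q=0$ is $\prod_{\Om\succeq\La}b_\Om$, which is $1$ at $t=0$. The $c_\Om$ are thus regular at the origin. By the same lemma, $\varphi H_\La/b_\La$ solves the system at $q=0$.
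\end{proof}

At $t=0$ this recovers the Bernstein formula of \cite{ABLM} for $s_\La$.

\section{Proof of the charge formula}\label{S5}

We show that the generating functions of super-tableaux satisfy Proposition~\ref{rec}. Fix $N$ at least as large as the number of cells of every diagram involved. For $f$ of fermionic degree $m$, let $f^\flat$ be $z_1\cdots z_m$ times the coefficient of $\eta_1\cdots\eta_m$ in $f$, taken in $N$ variables. The map $f\mapsto f^\flat$ is injective in the degrees considered, and $\ta_\ka^\flat=\Alt_mz^\ka$.

\subsection{From key polynomials to super-tableaux}

\begin{lemma}\label{key}
Let $\Om=[\ka|\la]$. Let $\gamma$ consist of $\ka$ followed by the parts of $\la$, padded with zeros and listed in increasing order. Then $s_\Om^\flat=\Alt_m\mathcal K_\gamma$.
\end{lemma}

\begin{proof}
Since $\Alt_m\hat\pi_i=-\Alt_m$ for $i<m$, formula \eqref{JLkey} equals $\Alt_m\pi_\omega\hat{\mathcal K}_{(\Om^{\rm a},\Om^{\rm s})}$. It remains to see that
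\[
z_1\cdots z_m\,\hat{\mathcal K}_{(\Om^{\rm a},\Om^{\rm s})}=\mathcal K_{(\ka,\la)}.
\]
The sequence $(\Om^{\rm a},\Om^{\rm s})$ is obtained from $\Om^*$ by moving the fermionic entries to the left past strictly larger bosonic entries. Each move applies some $\hat\pi_i$. Because $z_i\hat\pi_i=\pi_iz_{i+1}$, commuting $z_1\cdots z_m$ to the right replaces each $\hat\pi_i$ by $\pi_i$ and $z^{\Om^*}$ by $z^{\Om^\cd}$. Each $\pi_i$ now acts at a weakly decreasing pair of entries, so the result is $\mathcal K_{(\ka,\la)}$.
\end{proof}

Let $\Pi_\nu$ be the projection that fixes $s_\Om$ if $\Om^\cd=\nu$ and kills it otherwise. Let $\ka$ have distinct parts, and let $\la$ be any sequence of $k$ positive integers. For $T\in\mathrm{Tab}(\ka,\la)$, let $\nu^i$ be the shape formed by the letters $\le m+i$, and put
\[
f_T=\Pi_{\nu^k}h_{\la_k}\cdots\Pi_{\nu^1}h_{\la_1}\,\ta_\ka .
\]

\begin{lemma}\label{link}
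We have $f_T^\flat=\Alt_mF_T$, and $f_T$ is zero or a single $s_\Om$. Moreover $h_rf_T=\sum f_{T'}$, where $T'$ runs over the extensions of $T$ by a horizontal $r$-strip of a new letter.
\end{lemma}

\begin{proof}
By Lemma~\ref{dem}, $F_T$ is zero or a key polynomial $\mathcal K_\gamma$. If $\gamma_i\le\gamma_{i+1}$ for some $i<m$, then $\Alt_m\mathcal K_\gamma=0$. Otherwise Lemma~\ref{key} gives $\Alt_m\mathcal K_\gamma=s_\Om^\flat$, where $\Om^\cd$ is the shape of $T$.

Now use induction on $k$. The case $k=0$ holds because $F_T=z^\ka$ and $\ta_\ka=s_{[\ka|\emptyset]}$. Adding a row to a matrix shows that $h_rF_T=\sum F_{T'}$. Hence $(h_rf_T)^\flat=\sum\Alt_mF_{T'}$. The tableaux $T'$ have distinct shapes $\nu$, so $\Alt_mF_{T'}=(\Pi_\nu h_rf_T)^\flat=f_{T'}^\flat$.
\end{proof}

Define
\[
G_{\ka,\la}=\sum_{T\in\mathrm{Tab}(\ka,\la)}t^{\ch(T)}f_T,\qquad
F_{\ka,\la}=\sum_{A\in\mathcal M(\ka,\la)}t^{\ch(w(A))}z^A .
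\]
By \eqref{pieri} and Lemma~\ref{link}, the super-tableaux of weight $[\ka|\la]$ correspond bijectively, through $\mathsf T\mapsto\mathsf T^\cd$, to the $T$ with $f_T\neq0$. Consequently
\[
G_{\ka,\la}=\sum_\Om K_{\Om,[\ka|\la]}(t)\,s_\Om\quad\text{for a partition $\la$},
\qquad G_{\ka,\la}^\flat=\Alt_mF_{\ka,\la}\quad\text{for every $\la$}.
\]
For $i>m$, the operator $\sigma_i$ preserves the descents of $w(A)$, its charge, and the positions of its letters $\le m$. So $F_{\ka,\la}$ and $G_{\ka,\la}$ do not depend on the order of the parts of $\la$.

\subsection{Removing a fermionic row}
Suppose that $\ka_1\ge\la_i$ for all $i$. For $A\in\mathcal M(\ka,\la)$ we have $w(A)=u\,1^{\ka_1}v$, where $1^{\ka_1}v=w^{(1)}$. Delete the first row of $A$ and move its first column to the end. This is a bijection $A\mapsto A'$ onto $\mathcal M(\ka^{(1)},\la)$, with $w(A')=(vu)^-$. By \eqref{rot},
\[
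F_{\ka,\la}(z_1,\dots,z_N)=z_1^{\ka_1}F_{\ka^{(1)},\la}(z_2,\dots,z_N,tz_1).
\]
On the other hand, $D(z_1)$ replaces $z_1$ by $tz_1$ in any polynomial in the $p_r$. Evaluating on the basis $\ta_{r_2}\cdots\ta_{r_m}p_\mu$ then gives
\[
(\psi_nf)^\flat=\frac1{(m-1)!}\Alt_m\bigl(z_1^n\,f^\flat(z_2,\dots,z_N,tz_1)\bigr)
\]
for $f$ of fermionic degree $m-1$. Hence $G_{\ka,\la}=\psi_{\ka_1}G_{\ka^{(1)},\la}$, which is \eqref{recA}.

\subsection{Turning circles into boxes}
The operator $R$ does not depend on $t$. At $t=0$, equation \eqref{recB} shows that $Rs_\Om$ involves only superpartitions $\Gamma$ with $\Gamma^\cd=\Om^\cd$. Thus $R$ commutes with every $\Pi_\nu$. It also commutes with multiplication by $h_r$.

For a partition $\nu$ of $|\ka|$, let $I(\nu)$ be the set of $j$ such that $\nu/\ka^{(j)}$ is a horizontal strip. For $j\in I(\nu)$, let $Y_j^\nu$ be obtained from $u_{\ka^{(j)}}$ by filling this strip with the letter $m$. The next lemma is proved in Appendix~\ref{AppB}.

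\begin{lemma}\label{orbit}
The tableaux $Y^\nu_j$, $j\in I(\nu)$, lie in a single orbit of $\sigma_1,\dots,\sigma_{m-1}$.
\end{lemma}

Let $S$ be a semistandard skew tableau with inner shape $\nu$ that contains $\la_i$ letters $m+i$ for each $i$. Let $U_S=\Pi_{\nu^k}h_{\la_k}\cdots\Pi_{\nu^1}h_{\la_1}$ be the operator attached to its successive shapes. It commutes with $R$. The elements of $\mathrm{Tab}(\ka^{(j)},(\ka_j,\la))$ are the unions $Y_j^\nu\cup S$. By Lemma~\ref{orbit}, the charge of $Y^\nu_j\cup S$ is a number $c(\nu,S)$ that does not depend on $j\in I(\nu)$. By Lemma~\ref{link}, $\Pi_\nu(h_{\ka_j}\ta_{\ka^{(j)}})=0$ when $j\notin I(\nu)$. Summing over the $\nu$ with $I(\nu)\ne\emptyset$, we obtain
\begin{align*}
\sum_j(-1)^{j-1}G_{\ka^{(j)},(\ka_j,\la)}
&=\sum_{\nu,S}t^{c(\nu,S)}\,U_S\Pi_\nu\sum_j(-1)^{j-1}h_{\ka_j}\ta_{\ka^{(j)}}\\
&=\sum_{\nu,S}t^{c(\nu,S)}\,U_S\Pi_\nu R\,\ta_\ka
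=R\sum_{\nu,S}t^{c(\nu,S)}\,U_S\Pi_\nu\ta_\ka .
\end{align*}
Since $\ta_\ka=s_{[\ka|\emptyset]}$, only $\nu=\ka$ contributes. For this shape $Y^\ka_m=u_\ka$, so the last expression is $R\,G_{\ka,\la}$. This is \eqref{recB}.

Proposition~\ref{rec} now gives $G_{\ka,\la}=H_{[\ka|\la]}$, and Theorem~\ref{main} follows from Theorem~\ref{HL}.\qed

\section{The other expansions}\label{S6}

We now prove the three parts of Theorem~\ref{conseq}.

\subsection{The specialization $t=0$}
Let $\varphi_q$ be $\varphi$ with $t$ replaced by $q$. The automorphism $\rho\varphi_q\rho$ divides both $\hh(w)$ and $\Theta(w)$ by $\hh(qw)$. It is therefore inverse to the substitution \eqref{gsub} at $t=0$, so that $\varphi_q\rho\,g_\Om=e_\Om$ there.

If $m_\Gamma$ occurs in $e_\Om$, then $z^{\Gamma^*}$ occurs in $e_{\Om^*}$ and $z^{\Gamma^\cd}$ occurs in $e_{\Om^\cd}$. Hence $\Gamma\le\Om'$. Put $f=(-1)^{\binom m2}\rho P_\La(q,0)$. By \eqref{gexp} and \eqref{pieri},
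\[
\varphi_qf\in\Span\{m_\Gamma:\Gamma\le\La'\},\qquad f\in s_{\La'}+\Span\{s_\Gamma:\Gamma>\La'\}.
\]
Expand $f$ in the basis $H_\Gamma|_{t=q}$. By Lemma~\ref{tri}, the first condition allows only $\Gamma\preceq\La'$ and the second only $\Gamma\succeq\La'$. Thus $f=H_{\La'}|_{t=q}$. Applying $\rho$ gives (i).

\subsection{The expansion of $\bar s_\Om$}
In each degree, the form that defines $P_\La(1/q,1/t)$ is proportional to the one given by $\ta_r\mapsto t^{1-r}\ta_r$ and $p_r\mapsto\frac{1-q^r}{1-t^r}p_r$. At $q=0$ it becomes $\langle\bar\phi f,g\rangle$, where
\[
\bar\phi^{-1}:\ \ta_r\mapsto t^{r-1}\ta_r,\qquad p_r\mapsto(1-t^r)p_r .
\]
This form is positive definite for $0<t<1$. So the Gram--Schmidt process specializes, and the $\bar P_\La$ are its monic triangular orthogonal basis.

Write $\bar\phi^{-1}\chi=\xi\varphi$. The automorphism $\xi$ fixes the $p_r$ and sends $\Theta(w)$ to $\Theta(tw)\varphi(\hh(w))$. We show in Appendix~\ref{AppA} that
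\begin{equation}\label{xi}
\xi m_\La\in t^{d(\La)}m_\La+\Span\{m_\Om:\Om\prec\La\},\qquad d(\La)=\sum_{\text{fermionic rows }i}(i-1).
\end{equation}
By Lemma~\ref{tri}(ii), $\xi\varphi H_\La$ then has leading term $b_\La t^{d(\La)}m_\La$. By Lemma~\ref{tri}(i), its image $\chi H_\La$ under $\bar\phi$ is orthogonal to the $m_\Om$ with $\Om\prec\La$, and pairs to $1$ with $m_\La$. Hence
\begin{equation}\label{dual}
\xi\varphi H_\La=b_\La t^{d(\La)}\bar P_\La,\qquad\langle\chi H_\La,\bar P_\Om\rangle=\delta_{\La\Om}.
\end{equation}
At $t=0$ we get $\langle\chi s_\La,\bar s_\Om\rangle=\delta_{\La\Om}$. The coefficient of $\bar P_\La$ in $\bar s_\Om$ is thus $\langle\chi H_\La,\bar s_\Om\rangle=K_{\Om\La}(t)$, which proves (ii).

\subsection{The expansion of $s_\Om$}
In $N$ variables, let $\iota$ substitute $1/z_i$ for $z_i$ and $\eta_i/z_i$ for $\eta_i$, and then multiply by $(z_1\cdots z_N)^M$. The following is proved in Appendix~\ref{AppC}.

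\begin{proposition}\label{compl}
If $\La^\cd\subseteq(M^N)$, then $\iota\bar P_{\La^c}=(-1)^{\binom m2}P_\La$ in $N$ variables.
\end{proposition}

At $t=0$ the same relation holds between $\bar s_{\Om^c}$ and $s_\Om$. Restrict the expansion (ii) of $\bar s_{\Om^c}$ to $N$ variables. By triangularity, the surviving terms fit in $(M^N)$. Applying $\iota$ gives (iii) in $N$ variables, which suffices because $N\ge|\Om^\cd|$.\qed

\section{Outlook: the super-KP equation}\label{S7}

Put $x_k=p_k/k$, and let $x\pm[w]$ denote the shift $x_k\mapsto x_k\pm w^k/k$. The Hirota equation proposed in \cite[Section 6]{ABLM} reads
\begin{equation}\label{Xi}
\Res_u\Bigl(B^{(0)}(u)\tau\cdot\Psi(u)\tau'+\epsilon\,B^{(1)}(u)\tau\cdot\Psi(u)Q\tau'\Bigr)=0 .
\end{equation}
Primes refer to a second set of variables $x',\ta'$. The sign $\epsilon=\pm1$ depends on conventions, and we allow both. The operators are
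\[
B^{(1)}(u)\tau=\Theta(u)\,\tau(x-[u^{-1}]),\quad B^{(0)}(u)=QB^{(1)}(u),\quad\Psi(u)\tau=\hh(u)^{-1}\tau(x+[u^{-1}]).
\]

\begin{theorem}\label{hirota}
Let $\tau(x,\ta)$ be an even formal power series over a supercommutative $\mathbb Q$-algebra, with invertible constant term. If $\tau$ satisfies \eqref{Xi}, then $\tau=(1+c\,\ta_1)\,\tau_0(x)$, where $c$ is an odd constant and $\tau_0$ is a KP tau-function.
\end{theorem}

\begin{proof}
Put $\tau_0=\tau(x,0)$. Setting $\ta=0$ in \eqref{Xi} gives
\[
\Res_u\ \hh(u)\hh'(u)^{-1}\,\tau_0(x-[u^{-1}])\,\tau(x'+[u^{-1}],\ta')=0 .
\]
At $\ta'=0$ this is the KP bilinear identity for $\tau_0$. Now take $x=x'+[a]$, so that $\hh(u)/\hh'(u)=1/(1-au)$. The residue gives
\[
\tau_0(x')\,\tau(x'+[a],\ta')=\tau_0(x'+[a])\,\tau(x',\ta').
\]
Thus $\tau/\tau_0$ is invariant under all shifts $[a]$, and $\tau=\tau_0(x)f(\ta)$ with $f(0)=1$.

Substitute this in \eqref{Xi} and remove the KP term. What remains has a factor $\Theta(u)$. Put $x'=0$ and take the terms linear in $\ta$. They say that
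\[
\tau_0(x-[w])\,\tau_0([w])\Bigl(\epsilon\sum_{r\ge0}w^r(\partial_{\ta_{r+1}}f)(\ta')-(Qf)(x,0)\,f(\ta')\Bigr)
\]
does not depend on $w=u^{-1}$. Equate it with its value at $w=0$, and then set $x=[w]$. This gives $\partial_{\ta_r}f=0$ for all $r\ge2$.
\end{proof}

So \eqref{Xi} has no flows in $\ta_2,\ta_3,\dots$. A super-KP hierarchy adapted to the $s_\La$, if there is one, needs a different bilinear operator.

\appendix

\section{Leading terms}\label{AppA}

We work in $N$ variables. Put $a_i=\prod_{j\ne i}(z_i-tz_j)/(z_i-z_j)$ and
\[
\hat\psi_nf=\sum_i\eta_iz_i^{n-1}f|_{z_i=\eta_i=0},\qquad\hat R=(1-t)\sum_ia_iz_i\partial_{\eta_i},\qquad\hat\beta_n=\hat R\hat\psi_n+\hat\psi_n\hat R .
\]
We have $\varphi\psi_n=\hat\psi_n\varphi$, because $\varphi D(u)\varphi^{-1}$ sends $p_r$ to $p_r-u^r$. We have $\varphi R=\hat R\varphi$, because $\varphi(h_r)=(1-t)\sum_ia_iz_i^r$ for $r\geq1$ \cite[III.2]{Mac}.

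Give the factor $z_i^a\eta_i^\varepsilon$ the size $a+\varepsilon/2$, and order monomials lexicographically by these sizes. The leading monomial of $m_\La$ then has the row sizes of $\La$.

\begin{proof}[Proof of Lemma~\ref{tri}(ii)]
Write $f\sim(f_0,f_1)$ if
\[
f=z_1^nf_0+\eta_1z_1^{n-1}f_1+\text{terms of total degree $<n$ in $z_1,\eta_1$},
\]
where $f_0,f_1$ depend on the other variables. As $z_1\to\infty$, the factor $a_1$ tends to $1$. For $i>1$, the factor $a_i$ tends to $t$ times its analogue without $z_1$. Let $f^\circ=f|_{z_1=\eta_1=0}$. For $k\le n$ we obtain
\[
\hat Rf\sim\bigl(t\hat Rf_0+(1-t)f_1,\ -t\hat Rf_1\bigr),\qquad
\hat\psi_kf\sim\bigl(\hat\psi_kf_0,\ \delta_{kn}f^\circ-\hat\psi_kf_1\bigr).
\]
In particular these operators preserve the bound $n$ on the degree. Combining the two formulas, the first component of $\hat\beta_nf$ is $t\hat\beta_nf_0+(1-t)f^\circ$.

Take $n=\La^\cd_1$, and let $\tilde\La$ be $\La$ without its first row. The rows with $\La^\cd_i<n$ produce an $f\sim(0,0)$, and then $\hat\psi_nf\sim(0,f^\circ)$. So if the first row of $\La$ is fermionic, the part of $\varphi H_\La$ of largest size in the first variable is $\eta_1z_1^{n-1}\varphi H_{\tilde\La}$. Otherwise $\La$ begins with $c\ge1$ bosonic rows of length $n$. Iterating the formula for $\hat\beta_n$ shows that this part is $(1-t^c)z_1^n\varphi H_{\tilde\La}$. Induction on the number of rows finishes the proof.
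\end{proof}

\begin{proof}[Proof of \eqref{xi}]
Partial fractions in $w$ show that $\xi$ acts by fixing the $z_i$ and substituting
\[
\eta_i\mapsto\sum_j\eta_jM_{ji},\qquad M_{ji}=\frac{\prod_{k\ne j}(z_i-tz_k)}{\prod_{k\ne i}(z_i-z_k)} .
\]
As $z_1\to\infty$, all the $M_{ji}$ stay bounded and $M_{11}\to1$. For $i,j>1$, we have $M_{1i}\to0$, and $M_{ji}$ tends to $t$ times its analogue without $z_1$. Suppose the part of $f$ of largest size in the first variable is $z_1^a\eta_1^\varepsilon g$. Then the corresponding part of $\xi f$ is $z_1^a\eta_1^\varepsilon\,t^{m-\varepsilon}\xi g$. Each row therefore contributes one factor $t$ for each fermionic row below it, and \eqref{xi} follows by induction.
\end{proof}

\section{Proof of Lemma~\ref{orbit}}\label{AppB}

We use induction on $m$, the case $m=1$ being trivial. Let $j<j'$ belong to $I(\nu)$. The horizontal strip conditions give $\nu_i\ge\ka_i$ for $i<j'$ and $\nu_i\le\ka_i$ for $i>j$. The set $E$ of cells of $\nu$ outside $\ka$ therefore lies in the rows $\le j$, and
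\[
|E|=\sum_{i>j}(\ka_i-\nu_i)\ \ge\ e:=\ka_m-\nu_m,
\]
with equality if $j'=m$. In both $Y^\nu_j$ and $Y^\nu_{j'}$, the cells of $E$ are the last $|E|$ cells in reading order that contain the letter $m$. Let $C$ consist of row $m$ of $\nu$ and the last $e$ cells of $E$.

Let $i\in\{j,j'\}$ with $i<m$. All $\ka_m$ letters $m-1$ of $Y_i^\nu$ lie in row $m-1$. The $\nu_m$ letters $m$ of row $m$ are matched with some of them, and the unmatched subword is $(m-1)^e\,m^{\ka_i-\nu_m}$. After applying $\sigma_{m-1}$, only the last $e$ of these letters equal $m$. So the letters $m$ of $\sigma_{m-1}Y_i^\nu$ occupy exactly $C$. The remaining letters form the tableau $Y_i^{\nu\setminus C}$ attached to $\ka^{(m)}$.

If $j'=m$, the letters $m$ of $Y^\nu_m$ already occupy $C$. Its remaining letters form $u_{\ka^{(m)}}$, which is the tableau $Y_{m-1}^{\nu\setminus C}$ attached to $\ka^{(m)}$. In either case we reach two tableaux that agree on the letter $m$. By induction they are related by $\sigma_1,\dots,\sigma_{m-2}$.\qed

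\section{Proof of Proposition~\ref{compl}}\label{AppC}

By Theorem~\ref{HL} and Appendix~\ref{AppA}, the recursions of Proposition~\ref{rec} become
\begin{equation}\label{recP}
\begin{aligned}
P_{[\ka|\la]}&=\hat\psi_{\ka_1}P_{[\ka^{(1)}|\la]}\qquad(\ka_1\ge\la_1),\\
\hat R\,P_{[\ka|\la]}&=\sum_j(-1)^{j-1}(1-t^{c_j})P_{[\ka^{(j)}|\la\cup\ka_j]},
\end{aligned}
\end{equation}
where $c_j$ is the multiplicity of $\ka_j$ in $\la\cup\ka_j$. The first relation expresses a polynomial in $N$ variables through one in $N-1$ variables. As before, \eqref{recP} and $P_\emptyset=1$ determine the $P_\La$ in $N$ variables, for all $N$ and all $\La^\cd\subseteq(M^N)$.

\emph{Adding a column.} The family $(z_1\cdots z_N)^{-1}P_{\La+(1^N)}$ satisfies \eqref{recP}, and equals $1$ for $\La=\emptyset$. Hence $P_{\La+(1^N)}=z_1\cdots z_NP_\La$. By \eqref{dual} we have $\bar P_\La=t^{-d(\La)}\xi P_\La$, so the same identity holds for $\bar P_\La$.

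Now put $P'_\La=(-1)^{\binom m2}\iota\bar P_{\La^c}$. Then $P'_\emptyset=1$, and we check \eqref{recP} for this family.

\emph{The first relation.} The operator $\partial_{\ta_1}$ commutes with every $\beta_n$, and $\partial_{\ta_1}\psi_n+\psi_n\partial_{\ta_1}=\delta_{n1}$. So it acts on the basis $H_\Gamma$ exactly as it does on the basis $\check h_\Gamma$. It removes a fermionic part $0$ with the sign $(-1)^{m-1}$, and gives zero if there is no such part. For the pairing $\langle\chi f,g\rangle$, its transpose adds a fermionic part $0$ to $m_\Gamma$ with the same sign, and so equals $\hat\psi_1$. By \eqref{dual}, $\hat\psi_1$ acts in the same way on the $\bar P_\Gamma$.

If $\La=[\ka|\la]$ has $\ka_1\ge\la_1$, then $\Gamma=\La^c$ has the fermionic part $a=M-\ka_1$, and none of its $N$ parts is smaller. Let $\tilde\Gamma$ be $\Gamma$ without this part. Removing $a$ columns and putting them back gives $\bar P_\Gamma=(-1)^{m-1}\hat\psi_{a+1}\bar P_{\tilde\Gamma}$. Since $\iota\hat\psi_{a+1}=\hat\psi_{M-a}\iota$, the first relation follows.

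\emph{The second relation.} We have $\hat R\iota=\iota\bar R$, where
\[
\bar R=(1-t)\sum_i\prod_{j\ne i}\frac{tz_i-z_j}{z_i-z_j}\,\partial_{\eta_i}.
\]
Partial fractions give $\bar R\,\Theta(tw)=1-t^N/\varphi(\hh(w))$. Therefore
\[
\bar R\,\xi\varphi=\xi\varphi\,(Q-t^N\partial_{\ta_1}),
\]
since both sides are derivations along $\xi\varphi$ that kill the $p_r$ and send $\Theta(w)$ to $\varphi(\hh(w))-t^N$.

Let the $j$-th circle of $\Gamma$ lie in row $i_j$, and let $\Gamma_j$ be $\Gamma$ with this circle deleted. Lemma~\ref{two} and $Q\ta_1=1$ give
\[
QH_\Gamma=\sum_j(-1)^{j-1}t^{i_j-1}H_{\Gamma_j}.
\]
If $\Gamma$ has a fermionic part $0$, subtracting $t^N\partial_{\ta_1}H_\Gamma$ multiplies the last term by $1-t^{N-i_m+1}$. Since $d(\Gamma_j)=d(\Gamma)-(i_j-1)$, equation \eqref{dual} yields
\[
\bar R\,\bar P_\Gamma=\sum_j(-1)^{j-1}(1-t^{c'_j})\,\bar P_{\Gamma_j}.
\]
Here $c_j'$ is the multiplicity of $\Gamma^{\rm a}_j$ among the $N-m+1$ bosonic parts of $\Gamma_j$, zeros included. For $\Gamma=\La^c$, the superpartition $\Gamma_{m+1-j}$ is the complement of $[\ka^{(j)}|\la\cup\ka_j]$, and $c'_{m+1-j}=c_j$. The resulting sign is $(-1)^{m-j}(-1)^{\binom m2+\binom{m-1}2}=(-1)^{j-1}$. This is the second relation, so $P'_\La=P_\La$.\qed

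\end{document}
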